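# Re-rooting invariance characterises weighted Lévy trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duquesne and Le Gall proved that a Lévy tree conditioned on its mass is invariant under re-rooting, for almost every mass. Haas, Pitman and Winkel proved a converse for self-similar fragmentation trees. We remove self-similarity and determine all continuous Markov branching families of compact continuum trees that are invariant under uniform re-rooting. They are the conditioned Lévy trees biased by a product of weights on their large branch points, and the weights cannot be omitted. The only binary examples are multiples of the Brownian tree. Under a density assumption, we also extend the Duquesne–Le Gall theorem to every mass and to weighted trees.

## 1. Introduction

### Previous results

Aldous [2] observed that the Brownian continuum random tree is invariant under uniform re-rooting. Marckert and Mokkadem [13] proved invariance under re-rooting at a fixed contour time. Duquesne and Le Gall extended both statements to Lévy trees [5, 6]. Their main theorem in [6] holds for almost every value of the total mass, and for every value in the stable case.

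The best converse I know is due to Haas, Pitman and Winkel [9, Theorem 11]: among *self-similar* fragmentation trees, only multiples of stable trees are invariant under uniform re-rooting. General Lévy trees lie outside that setting. Weill's characterisation of Lévy trees [15], and the recent characterisation of measured Galton–Watson forests in [7], assume a regenerative property. Here the law of a subtree may depend on its mass in an arbitrary continuous way, and the Galton–Watson structure has to be derived.

### Definitions

Let $\mathbb T$ be the set of isometry classes of compact rooted measured real trees $(T,d,\rho,\mu)$ such that $\mu$ is finite, nonzero, atomless, of full support, and carried by the leaves. We use the following notation.

- $\sigma=\mu(T)$ is the mass, $|x|=d(\rho,x)$, and $\ell$ is the length measure.
- $T^{[y]}$ is $T$ re-rooted at $y$.
- $T_x$ is the tree of descendants of $x$, rooted at $x$.
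- $T^x=(T\setminus T_x)\cup\{x\}$ is the remaining tree, rooted at $\rho$.

A *polynomial* is a function
$$T\mapsto\int\varphi\big((d(y_i,y_j))_{0\le i,j\le n}\big)\,\mu(dy_1)\cdots\mu(dy_n),\qquad y_0=\rho,$$
with $\varphi$ bounded and continuous. Polynomials generate the Gromov-weak topology and its Borel $\sigma$-field [8]. Trees with an additional marked point are treated in the same way. Test functions are nonnegative and measurable unless stated otherwise.

For a measure $\Theta$ on $\mathbb T$, put $\Theta^\bullet[G]=\Theta[\int\mu(dy)\,G(T,y)]$. Invariance under uniform re-rooting means
$$\Theta\Big[\sigma^{-1}\int\mu(dy)\,F(T^{[y]})\Big]=\Theta[F]\quad\text{for all }F.\tag{R}$$

A *continuous Markov branching family* is a family $(P_m)_{m>0}$ of probability measures on $\mathbb T$ such that $P_m(\sigma=m)=1$, the map $m\mapsto P_m[F]$ is continuous for every polynomial $F$, and, for all $m,F,G$,
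$$P_m\Big[\int\ell(dx)\,F(T_x)G(T^x,x)\Big]=P_m\Big[\int\ell(dx)\,P_{\sigma(T_x)}[F]\,G(T^x,x)\Big].\tag{M}$$
The usual fragmentation property says that, given the tree below a level and the positions and masses $m_i$ of the subtrees above it, these subtrees are independent with laws $P_{m_i}$. It implies (M), by summing over the subtrees and integrating over the level.

A *branching mechanism* is a function
$$\psi(u)=\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\,\pi(dr)$$
with $\alpha,\beta\ge0$, $\int(r\wedge r^2)\,\pi(dr)<\infty$ and $\int_1^\infty du/\psi(u)<\infty$. As in [6], $X$ is the associated Lévy process, $H$ its height process, and $N=N^\psi$ the excursion measure, also viewed as a measure on $\mathbb T$. Let $\kappa^\psi$ be the distribution of $\sigma$ under $N$, and let $N^{(m)}=N(\,\cdot\mid\sigma=m)$. The re-rooted height process is $H^{[s]}_t=d_H(s,\,s+t \bmod\sigma)$ for $0\le t\le\sigma$, where $d_H$ is the tree distance coded by $H$.

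The *size* of a branch point $b$ of the Lévy tree is
$$\Delta_b=\lim_{\varepsilon\to0}\frac{\#\{\text{components of }T\setminus\{b\}\text{ of mass}>\varepsilon\}}{N(\sigma>\varepsilon)}.\tag{1}$$
The nonzero sizes are the jumps of $X$. A *weight* is a measurable function $w:[0,\infty)\to[1,\infty)$ equal to $1$ on $[0,1]$. We put
$$W=\prod_b w(\Delta_b).$$
This is $N$-a.e. a finite product.

### New results

**Theorem 1.** *For a continuous Markov branching family $(P_m)$, the following are equivalent.*

*(a) Every $P_m$ satisfies* (R).

*(b) There are a branching mechanism $\psi$ and a weight $w$ such that, for $\kappa^\psi$-a.e. $m$,*
$$N^{(m)}[W]<\infty\qquad\text{and}\qquad P_m=\frac{W\cdot N^{(m)}}{N^{(m)}[W]}.$$

Since $\kappa^\psi$ has full support, (b) determines every $P_m$.

**Corollary 2.** *Let $(P_m)$ be a continuous Markov branching family satisfying* (R).

*(i) If the trees are binary, there is $C>0$ such that, for every $m$, $P_m$ is the law of the tree coded by $C$ times a Brownian excursion of duration $m$.*

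*(ii) If, for some $a>0$, each $P_m$ is the law of $(T,m^ad,\rho,m\mu)$ under $P_1$, then $P_1$ is the law of a multiple of a stable tree.*

Part (i) assumes no scaling property. Part (ii) recovers the converse in [9]. (Fragmentation trees with finite dislocation measure are not in $\mathbb T$. They trivially fail (R), because their root is not a limit of branch points.)

Theorem 1 rests on the following characterisation, which needs no continuity and covers every $\psi$.

**Theorem 3.** *Let $\Theta$ be a nonzero measure on $\mathbb T$ whose mass distribution is finite on compact subsets of $(0,\infty)$. Then $\Theta$ satisfies* (R) *and the cut identity*
$$\Theta\Big[\int\ell(dx)\,F(T_x)G(T^x,x)\Big]=\Theta[F]\,\Theta^\bullet[G]\quad\text{for all }F,G\tag{C}$$
*if and only if $\Theta=e^{c\sigma}W\cdot N^\psi$ for some $c\in\mathbb R$, some branching mechanism $\psi$ and some weight $w$.*

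**Theorem 4.** *Assume that*
$$\int_{\mathbb R}|\mathbf E e^{i\theta X_t}|\,d\theta<\infty\ \ \text{for all }t>0,\qquad\int_1^\infty e^{-\varepsilon r^2}w(r)\,\pi(dr)<\infty\ \ \text{for all }\varepsilon>0.$$

*(i) The law $Q_m$ of $H$ under $W\cdot N^\psi$, given $\sigma=m$, has a unique version that is weakly continuous in $m>0$. For every $m>0$ and every $s\in[0,m]$, the processes $H^{[s]}$ and $H$ have the same law under $Q_m$.*

*(ii) The coded trees form a continuous Markov branching family satisfying* (R).

*(iii) If $\int_1^\infty e^{-ur}w(r)\,\pi(dr)=\infty$ for all $u>0$, this family is not a disintegration of $N^{\tilde\psi}$ for any branching mechanism $\tilde\psi$.*

The first assumption holds whenever $\beta>0$, and the second whenever $w\equiv1$. An example for (iii) is $\beta=1$, $\pi(dr)=e^{-r}dr$ and $w(r)=\exp(r^{3/2})$ for $r>1$. Such trees are continuum analogues of simply generated trees with superexponential weights [10].

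The implication (b)⇒(a) and the "if" part of Theorem 3 follow quickly from [5, 6]. The main work is in the converses. Section 3 turns a family into a solution of (C), and Section 4 classifies those solutions.

## 2. Preliminaries

We use the following known facts.

**(L1)** [4, 5] $N$ is carried by $\mathbb T$, and $N[1-e^{-\lambda\sigma}]=\psi^{-1}(\lambda)$. Under $N$, the process $H$ is invariant under time reversal.

**(L2)** [5, Section 4] There are local time measures $L^a$ with $\mu=\int_0^\infty L^a\,da$. Given the tree below level $a$, the attachment points and subtrees above $a$ form a Poisson measure of intensity $L^a\otimes N$.

**(L3)** [5, Theorem 4.6 and its proof] Branch points have degree $3$ or $\infty$. Those of infinite degree correspond to the jumps of $X$. The subtrees above the point associated with a jump at time $s$ are coded by the excursions of $X$ above its post-$s$ infimum, until $X$ returns to $X_{s-}$.

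**(L4)** [6, Theorem 2.2] For $\kappa^\psi$-a.e. $m$ and every $s\in[0,m)$, the processes $H^{[s]}$ and $H$ have the same law under $N^{(m)}$. In particular, $N$ satisfies (R).

By the strong Markov property, the subtrees in (L3) form a Poisson measure of intensity $\Delta X_s\,N$. Hence the limit (1) exists and equals $\Delta X_s$.

For $\ell$-a.e. $x$, the set $T\setminus\{x\}$ has two components, and $T_x,T^x\in\mathbb T$. If $y\ne\rho$ is a leaf, then
$$\sigma(T_x)\to0\quad\text{and}\quad(T^x,x)\to(T,y)\qquad\text{as }x\uparrow y.\tag{2}$$

Define $\widehat G(T)=\int\mu(dy)\,G(T^{[y]},\rho)$. Every function $F$ is of the form $\widehat G$: take $G(T,x)=F(T^{[x]})/\sigma$. Property (R) implies that $\rho$ is a.e. a leaf, and that
$$\Theta[\widehat G]=\Theta\Big[\sigma^{-1}\iint\mu(dy)\mu(dz)\,G(T^{[y]},z)\Big]=\Theta^\bullet[G].\tag{3}$$

Call a function $Y$ on $\mathbb T$ *multiplicative* if it does not depend on the root and $Y(T)=Y(T_x)Y(T^x)$ for $\ell$-a.e. $x$. Multiplying a measure by such a function preserves (R) and (C). The function $e^{c\sigma}$ is multiplicative. So is $W$, since a cut alters only one component at each branch point.

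**Proof of the "if" part of Theorem 3.** Let $(x_i,T_i)$ be the attachment points and subtrees above level $a$. By (L2) and Mecke's formula for Poisson measures,
$$N\Big[\sum_iF(T_i)\,G\big((T\setminus T_i)\cup\{x_i\},x_i\big)\Big]=N[F]\,N\Big[\int L^a(dx)\,G(T,x)\Big].$$
Only countably many levels contain a branch point, so integration over $a$ gives (C) for $N$. Now use (L4) and multiplicativity. ∎

## 3. From a family to the cut identity

**Proposition 5.** *Let $(P_m)$ be a continuous Markov branching family satisfying* (R). *There is a nonzero Radon measure $\kappa$ on $(0,\infty)$ such that $\Theta=\int\kappa(dm)P_m$ satisfies* (R) *and* (C).

**Proof.** *Step 1: the two sides of a cut are independent given their masses.* Let $A_x,B_x$ be the closures of the two components of $T\setminus\{x\}$, both rooted at $x$. Define a symmetric measure on $\mathbb T^2$ by
$$\mathcal C_m=m^{-1}P_m\Big[\int\ell(dx)\,\big(\delta_{(A_x,B_x)}+\delta_{(B_x,A_x)}\big)\Big].$$
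By (R), the left side of (M) equals $\mathcal C_m[F\otimes\widehat G]$. Thus (M) allows us to replace $F(A)$ by $P_{\sigma(A)}[F]$ in any integral $\mathcal C_m[F\otimes F']$. By symmetry, we can then make the same replacement for $F'$.

Let $c_m$ be the distribution of $\sigma(A)$ under $\mathcal C_m(dA,dB)$. It is a measure on $(0,m)$, invariant under $u\mapsto m-u$. Using (3) for $P_{m-u}$, we obtain
$$P_m\Big[\int\ell(dx)\,F(T_x)G(T^x,x)\Big]=\int c_m(du)\,P_u[F]\,P^\bullet_{m-u}[G].\tag{4}$$

*Step 2: continuity.* The function $g(m)=P_m^\bullet[e^{-|y|}]$ is positive and continuous. Apply (4) with $F=\sigma^k\int\mu(dy)e^{-|y|}$ and $G=e^{-|x|}$. This gives
$$\int u^kg(u)g(m-u)\,c_m(du)=P_m\Big[\int e^{-|y|}\,|y\wedge y_1\wedge\dots\wedge y_k|\,\mu(dy)\mu(dy_1)\cdots\mu(dy_k)\Big],$$
where $\wedge$ denotes the most recent common ancestor. The right side is the expectation of a polynomial. So $g(u)g(m-u)c_m(du)$ is a finite measure whose moments are continuous in $m$, and it is therefore weakly continuous in $m$.

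Consequently
$$(f\star f')(m)=\int c_m(du)\,f(u)f'(m-u)$$
defines a commutative, positivity-preserving product on $C_c=C_c((0,\infty))$.

*Step 3: associativity.* For nonnegative $f_1,f_2,f_3$, consider
$$P_m\Big[\int\ell(dx)\int_{T_x}\ell(dy)\,f_1(\sigma(T_y))\,\frac{f_2(\sigma(T_x)-\sigma(T_y))}{\sigma(T_x)-\sigma(T_y)}\,\frac{f_3(\sigma(T^x))}{\sigma(T^x)}\Big].$$
Applying (4) first at $x$ and then at $y$ gives $((f_1\star f_2)\star f_3)(m)$. Applying it first at $y$ and then at $x$ gives $(f_1\star(f_2\star f_3))(m)$. In both computations, the denominators cancel against the integrals over the marked points.

*Step 4: $c_m$ has full support in $(0,m)$.* By (2) and (4), $c_m$ charges every neighbourhood of $0$. By symmetry it charges every neighbourhood of $m$.

Suppose that $(a,b)$ is a component of $(0,m)\setminus\operatorname{supp}c_m$. Then $b<m$ and $b\in\operatorname{supp}c_m$. Since $c_b$ charges $(a,b)$, there are $f,f'\in C_c^+$ with $f$ supported in $(a,b)$ and $(f\star f')(b)>0$. Continuity gives $((f\star f')\star1)(m)>0$. But this number equals $(f\star(f'\star1))(m)=0$, a contradiction.

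It follows that $\{f\star f'>0\}=\{f>0\}+\{f'>0\}$ for $f,f'\in C_c^+$.

*Step 5: a positive character.* We adapt the extreme-point argument of Choquet and Deny. Fix $h\in C_c^+$ with $\{h>0\}=(1,2)$, and let $h_n=h^{\star n}$. Then $\{h_n>0\}=(n,2n)$, and these intervals cover $(2,\infty)$. For $f\in C_c^+$, the function $f\star h_2$ has compact support in $(2,\infty)$. Hence there are $C,K$, depending on $f$, such that
$$f\star h_2\le C(h_1+\dots+h_K).\tag{5}$$

Call a Radon measure $\nu$ *harmonic* if $\nu(f\star h)=\nu(f)$ for all $f\in C_c$. By (5), a harmonic measure satisfies $\nu(f)\le CK\nu(h)$. So the set $\mathcal K$ of harmonic measures with $\nu(h)=1$ is a vaguely compact convex base of the cone of harmonic measures.

To see that $\mathcal K$ is nonempty, define for $a>2$
$$\nu_a(f)=f(a)+\sum_{n\ge1}(f\star h_n)(a).$$
The sum is finite, $\nu_a(h)>0$, and $\nu_a(f\star h)=\nu_a(f)-f(a)$. For fixed $f$ and large $a$, (5) therefore gives $\nu_a(f)\le CK\nu_a(h)$. So $\nu_a/\nu_a(h)$ has a vague limit point as $a\to\infty$, and this limit belongs to $\mathcal K$.

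Let $\kappa$ be an extreme point of $\mathcal K$. For $f\in C_c^+$, the measure $\kappa_f=\kappa(f\star\cdot)$ is harmonic. By (5), for $f'\in C_c^+$,
$$\kappa_f(f')=\kappa(f\star h_2\star f')\le CK\kappa(f').$$
By extremality, $\kappa_f$ is a multiple of $\kappa$. Evaluating at $h$ shows that the multiple is $\kappa(f)$. Hence
$$\kappa(f\star f')=\kappa(f)\kappa(f').\tag{6}$$
Equivalently, the image of $\kappa(dm)c_m(du)$ under $(m,u)\mapsto(u,m-u)$ is $\kappa\otimes\kappa$. Integrating (4) against $\kappa$ gives (C), and (R) is immediate. ∎

## 4. Solutions of the cut identity

In this section, $\Theta$ is a nonzero measure satisfying (R) and (C), and its mass distribution $\kappa$ is finite on compact subsets of $(0,\infty)$. Put $\eta(dm)=m\,\kappa(dm)$.

**Lemma 6.** *The measure $\kappa$ has full support, and $\eta((0,M])<\infty$ for all $M$.*

**Proof.** By (2) and (C), $\kappa$ charges every interval $(0,\varepsilon)$. By (C), its support is closed under addition. So the support is $(0,\infty)$.

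Take $F=1_{\{1\le\sigma\le2\}}\int\mu(dy)e^{-|y|}$ and $G=e^{-|x|}1_{\{\sigma\le M\}}$ in (C). The left side is at most $\Theta^\bullet[|y|e^{-|y|};\,1\le\sigma\le M+2]<\infty$. Hence $\Theta^\bullet[G]<\infty$. Set
$$a_k=\Theta^\bullet\big[e^{-\lambda\sigma-|y|}|y|^k/k!\,;\ \sigma\le M\big],$$
with $\lambda$ so large that $a_0<1$. Cutting along $[\rho,y]$ and using (C) gives $a_{k+1}\le a_0a_k$. Therefore $\Theta[\sigma e^{-\lambda\sigma};\sigma\le M]=\sum_ka_k<\infty$. ∎

### Branch points

A *forest* is a point measure $\xi$ on $\mathbb T$ with finite total mass $|\xi|=\sum_{A\in\xi}\sigma(A)$. Sums over $\xi$ count multiplicities, and $\max\xi$ is the largest mass of a tree in $\xi$.

For a branch point $b$, let $\xi_b$ be the forest of the closures of the components of $T\setminus\{b\}$, rooted at $b$. Let $\xi_b^+$ be the same forest without the component containing $\rho$. Define
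$$V_0[J]=\Theta\Big[\sigma^{-1}\sum_bJ(\xi_b)\Big].$$

**Lemma 7.** *There are measures $V_1,V_2,\dots$ on forests such that*
$$\Theta\Big[\sum_bG(T^b,b)J(\xi_b^+)\Big]=\Theta^\bullet[G]\,V_1[J],\tag{7}$$
$$V_k\Big[\sum_{A\in\xi}F(A)J(\xi-\delta_A)\Big]=\Theta[F]\,V_{k+1}[J]\qquad(k\ge0).\tag{8}$$
*Moreover, $V_k(|\xi|\le M)<\infty$ for all $k\ge3$ and all $M$, and $\kappa((0,1])=\infty$.*

**Proof.** Denote the left side of (7) by $\Lambda_J[G]$. First let $J$ be bounded and supported on forests of mass at most $M$ that contain two trees of mass at least $\delta$. A tree of mass $\sigma$ has at most $\sigma/\delta$ branch points for which $\xi_b^+$ is such a forest. By Lemma 6, $\Lambda_J(\sigma\le K)<\infty$ for every $K$.

Let $G$ be bounded, continuous, and zero for $\sigma>K$. Put
$$E_\varepsilon(T,y)=\varepsilon^{-1}1_{\{|y|\le\varepsilon,\ \sigma\le1\}},\qquad G_\varepsilon(T,y)=\int_{[\rho,y]}\ell(dx)\,G(T^x,x)E_\varepsilon(T_x,y).$$
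By (C), $\Lambda_J[G_\varepsilon]=\Theta^\bullet[G]\,\Lambda_J[E_\varepsilon]$. By (2), $G_\varepsilon\to G$ holds $\Lambda_J$-a.e., and $G_\varepsilon\le\|G\|_\infty1_{\{\sigma\le K+1\}}$. Dominated convergence shows that $\Lambda_J$ is a multiple of $\Theta^\bullet$. This proves (7) with
$$V_1[J]=\Lambda_J(\sigma\le1)/\Theta^\bullet(\sigma\le1).$$
General $J$ follow by monotone convergence.

By (R), the left side of (7) equals $V_0[\sum_A\widehat G(A)J(\xi-\delta_A)]$. Together with (3), this gives (8) for $k=0$. If (8) holds for $k-1$, then
$$\Theta[F]\,V_k\Big[\sum_AF'(A)J(\xi-\delta_A)\Big]=V_{k-1}\Big[\sum_{A\ne A'}F(A)F'(A')J(\xi-\delta_A-\delta_{A'})\Big],$$
which is symmetric in $F$ and $F'$. So (8) holds for $k$, with
$$V_{k+1}[J]=\kappa([1,2])^{-1}\,V_k\Big[\sum_A1_{\{1\le\sigma(A)\le2\}}J(\xi-\delta_A)\Big].\tag{9}$$
For $k\ge3$, formula (9) bounds $V_k(|\xi|\le M)$ by a constant times the $V_1$-measure of the forests of mass at most $M+2k$ that contain two trees of mass at least $1$. This is finite by the first paragraph.

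Finally, suppose that $\kappa((0,1])<\infty$. Under $V_1$ a forest has at least two trees, so (8) gives
$$V_1(|\xi|\le M)\le\kappa((0,M])^2\,V_3(|\xi|\le M)<\infty.$$
By (7), almost every tree then has finitely many branch points. Such a tree contains an open arc without branch points, which is an open set of zero mass. This is impossible in $\mathbb T$. ∎

Two $\mu$-typical points lie in distinct trees of $\xi_b^+$ for exactly one $b$. Therefore (7) and (8) give
$$m^2\kappa(dm)=(\eta*\eta*\eta*\upsilon)(dm),\qquad\text{where }\upsilon=V_3(|\xi|\in\cdot).\tag{10}$$

Let $\kappa_\varepsilon=\kappa((\varepsilon,1])$. Let $n_\varepsilon(\xi)$ be the number of trees of $\xi$ with mass in $(\varepsilon,1]$, and put $Z_\varepsilon=n_\varepsilon/\kappa_\varepsilon$. For $M\ge1$, put
$$\Phi_M(\lambda)=\int_{(0,1]}(1-e^{-\lambda m})\,\kappa(dm)-\int_{(1,M]}e^{-\lambda m}\,\kappa(dm).$$
The next lemma is a version, for infinite measures, of the Palm characterisation of mixed Poisson processes (see [11]).

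**Lemma 8.** *The limit $\Delta=\lim_{\varepsilon\to0}Z_\varepsilon$ exists and is finite, $V_0$-a.e. and $V_3$-a.e. The measure*
$$\gamma=V_3(\Delta\in\cdot\,;\ \max\xi\le1)$$
*is finite on bounded subsets of $[0,\infty)$, and*
$$V_{3+j}\big[e^{-\lambda|\xi|};\ \max\xi\le M\big]=\int r^je^{-r\Phi_M(\lambda)}\,\gamma(dr)\qquad(j\ge0).\tag{11}$$
*Moreover, for every $M$,*
$$\Theta\Big[\sum_b\Delta(\xi_b)^2;\ \sigma\le M\Big]<\infty.\tag{12}$$

**Proof.** Consider test functions $J(\xi)=\chi(|\xi|)\exp(-\sum_{A\in\xi}F(A))$, where $\chi\in C_c^+([0,\infty))$ and $F$ vanishes on trees of small mass. These functions determine measures that are finite on the sets $\{|\xi|\le M\}$.

Since $\kappa_\varepsilon\to\infty$, the probability measures $\kappa_\varepsilon^{-1}\Theta(\,\cdot\,;\varepsilon<\sigma\le1)$ concentrate on trees of vanishing mass. Thus (8) gives, as $\varepsilon,\varepsilon'\to0$,
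$$V_3[Z_\varepsilon J]\to V_4[J],\qquad V_3[Z_\varepsilon Z_{\varepsilon'}J]\to V_5[J].$$
In the second limit, the diagonal terms contribute $O(1/\kappa_{\varepsilon\wedge\varepsilon'})$. So $Z_\varepsilon$ is Cauchy in $L^2(V_3;|\xi|\le M)$ for each $M$.

Choose a sequence $\varepsilon_i\downarrow0$ along which it converges $V_3$-a.e., and define $\Delta=\liminf_iZ_{\varepsilon_i}$ on all forests. This function is unchanged by adding or removing finitely many trees. The first limit gives $V_4=\Delta\cdot V_3$, and then (9) gives $V_{3+j}=\Delta^j\cdot V_3$.

Let $B=\{\varepsilon<\sigma\le M\}$. Decomposing according to the value of $\xi(B)$ and iterating (8), we find
$$V_3[J]=\sum_{n\ge0}\frac1{n!}\,V_3\Big[1_{\{\xi(B)=0\}}\,\Delta^n\int_{B^n}J\Big(\xi+\sum_{i\le n}\delta_{A_i}\Big)\,\Theta(dA_1)\cdots\Theta(dA_n)\Big]\tag{13}$$
for all $J\ge0$.

Let $U=V_3(\,\cdot\,;\max\xi\le1)$, and let $\xi_{\le\varepsilon}$ consist of the trees of $\xi$ with mass at most $\varepsilon$. Note that $\xi_{\le\varepsilon}$ determines $\Delta$. By (13), under $U$ and given $\xi_{\le\varepsilon}$, the other trees form a Poisson measure of intensity $\Delta\,\Theta(\,\cdot\,;\varepsilon<\sigma\le1)$. Markov's inequality yields
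$$\tfrac12\,U(\Delta\le R,\ |\xi_{\le\varepsilon}|\le1)\le U\big(|\xi|\le1+2R\,\eta((0,1])\big)<\infty.$$
Letting $\varepsilon\to0$ shows that $\gamma([0,R])<\infty$. It also follows that, under $U$ and given $\Delta=r$, the forest $\xi$ is Poisson with intensity $r\,\Theta(\,\cdot\,;\sigma\le1)$. This proves (11) for $M=1$, and (13) with $\varepsilon=1$ gives the general case.

The Poisson law of large numbers gives $Z_\varepsilon\to\Delta<\infty$, $U$-a.e. This event is unaffected by adding or removing finitely many trees. So it holds $V_3$-a.e. by (13). It holds $V_0$-a.e. by (8), since $V_0$-a.e. forest has at least three trees.

Finally, by Fatou's lemma and (8),
$$V_1[\Delta^2;|\xi|\le M]\le\liminf_i\kappa_{\varepsilon_i}^{-2}\,V_1[n_{\varepsilon_i}(n_{\varepsilon_i}-1);|\xi|\le M]\le V_3(|\xi|\le M).$$
Together with (7) and Lemma 6, this proves (12). ∎

### An exponential bound

The measure $\kappa$ may grow faster than every exponential. We now show that only large branch points can cause this.

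**Lemma 9.** *If $\gamma$ is finite, then $\int_1^\infty e^{-\lambda m}\kappa(dm)<\infty$ for some $\lambda$.*

**Proof.** Choose $\Psi$ on $[0,\infty)$ with $\Psi''(u)=\int e^{-ur}\gamma(dr)$. The function $\Psi''$ is bounded, and we are free to add an affine function to $\Psi$.

The function $\Phi_M$ increases from $\Phi_M(0)\le0$ to $\infty$. Let $\lambda_M$ be its zero, and for $\lambda\ge\lambda_M$ set
$$R_M=(\Phi_M')^3\,\Psi''(\Phi_M)+\Phi_M''.$$
By (10) and (11), the first term is the Laplace transform of a positive measure that agrees with $m^2\kappa(dm)$ on $[0,M]$. The second term is minus the Laplace transform of $m^21_{\{m\le M\}}\kappa(dm)$. So $R_M$ is the Laplace transform of a positive measure on $(M,\infty)$, and
$$0\le R_M=O(e^{-\lambda}).$$
Here and below the asymptotics are as $\lambda\to\infty$, with constants depending on $M$. We also have:

- $ce^{-\lambda/4}\le\Phi_M'\le C$, by Lemma 6;
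- $\Phi_M-\Phi_1=O(e^{-\lambda})$ and $\Phi_M'-\Phi_1'=O(e^{-\lambda})$.

The function $D_M=\Psi'(\Phi_M)-1/\Phi_M'$ has derivative $R_M/(\Phi_M')^2$, which is nonnegative and $O(e^{-\lambda/2})$. So $D_M$ increases to a finite limit. The estimates above show that this limit does not depend on $M$. Add a linear function to $\Psi$ to make it zero. Then $D_M\le0$ and $D_M=O(e^{-\lambda/2})$.

The function $\Psi(\Phi_M(\lambda))-\lambda$ has derivative $\Phi_M'D_M$, so it decreases to a finite limit. This limit is also independent of $M$, because $\Psi'(u)=O(1+u)$ and $\Phi_M=O(\lambda)$. Add a constant to $\Psi$ to make it zero.

We now have $\Psi(\Phi_M(\lambda))\ge\lambda$ for all $\lambda\ge\lambda_M$. In particular, $\lambda_M\le\Psi(0)$ for every $M$. So for $\lambda=\Psi(0)$ and all $M$,
$$\int_{(1,M]}e^{-\lambda m}\kappa(dm)\le\Phi_1(\lambda).\qquad∎$$

### Identification

**Lemma 10.** *Suppose that $\Theta[\sigma^k]<\infty$ for all $k\ge1$, and let $\Phi(\lambda)=\Theta[1-e^{-\lambda\sigma}]$. Then $\psi=\Phi^{-1}$ is a branching mechanism, and $\Theta=N^\psi$.*

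**Proof.** *Step 1: the form of $\psi$.* By Lemma 7, $\Phi$ is a bijection of $[0,\infty)$. Put $\tilde\gamma(dr)=e^{r\kappa((1,\infty))}\gamma(dr)$. Letting $M\to\infty$ in (11) gives
$$V_{3+j}[e^{-\lambda|\xi|}]=\int r^je^{-r\Phi(\lambda)}\,\tilde\gamma(dr).$$
Since $\psi''(\Phi)=-\Phi''/(\Phi')^3$, equation (10) gives $\psi''(u)=\int e^{-ur}\tilde\gamma(dr)$, and this is finite at $u=0$. So $\psi$ has the required form, with
$$\alpha=1/\Theta[\sigma],\qquad2\beta=\tilde\gamma(\{0\}),\qquad\pi(dr)=r^{-2}1_{\{r>0\}}\tilde\gamma(dr).$$
Also $V_{k+1}[e^{-\lambda|\xi|}]=|\psi^{(k)}(\Phi(\lambda))|$ for $k\ge2$. The condition $\int_1^\infty du/\psi(u)<\infty$ is checked in Step 3.

*Step 2: Poisson sampling.* Fix $\lambda>0$ and put $q=\Phi(\lambda)$. Mark $T$ by a Poisson measure of intensity $\lambda\mu$. Let $\mathcal L$ be the distribution of the tree spanned by the root and the marks, on the event that there is a mark. Its total mass is $q$.

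By (C) and induction, $\Theta^\bullet[e^{-\lambda\sigma}|y|^k/k!]=\Phi'(\lambda)^{k+1}$. Exponential laws are determined by their moments, so
$$\Theta^\bullet[e^{-\lambda\sigma};|y|\in dt]=e^{-t\psi'(q)}dt.$$
Thus $\mathcal L$ gives weight $\lambda e^{-t\psi'(q)}dt$ to a single edge of length $t$.

If there are at least two marks, there is a unique branch point $b$ such that $T^b$ has no mark and at least two trees of $\xi_b^+$ have marks. By (7) and (8), the part of $\mathcal L$ with a first edge of length $t$ followed by $k\ge2$ subtrees is
$$e^{-t\psi'(q)}dt\ \frac{|\psi^{(k)}(q)|}{k!}\ \mathcal L^{\otimes k}.$$
These formulas determine $\mathcal L$ from $\psi$ and $\lambda$, by induction on the number of leaves.

They identify $\mathcal L/q$ as the family tree of a continuous-time Galton–Watson process, as in [4, Theorem 3.2.1]. Individuals die at rate $\lambda/q$ and split into $k\ge2$ at rate $q^{k-1}|\psi^{(k)}(q)|/k!$. By Taylor's formula, these rates sum to $\psi'(q)$. Writing $\mathrm{ht}$ for the height, the backward equation for $v(t)=\mathcal L(\mathrm{ht}>t)$ is $v'=-\psi(v)$, with $v(0)=q$. Hence
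$$\int_{v(1)}^{q}\frac{du}{\psi(u)}=1,\qquad v(1)\le\Theta(\mathrm{ht}>1).\tag{14}$$

*Step 3: the integral condition.* Letting $\lambda\to\infty$ in (14), we see that it suffices to prove $\Theta(\mathrm{ht}>1)<\infty$. Suppose not. Let $B_n=\{\mathrm{ht}>1,\ \sigma>1/n\}$, so that $a_n=\Theta(B_n)$ is finite and tends to $\infty$. Put
$$Y_n=\int\ell(dx)\,1_{B_n}(T_x).$$
The set $\{x:\mathrm{ht}(T_x)>1\}$ lies in the subtree spanned by the root and a finite $1$-net. It therefore has finite length, and $Y_n/a_n\to0$ pointwise.

On the other hand, (C) gives
$$\Theta[Y_n]=a_n\Theta[\sigma],\qquad\Theta[\sigma Y_n]=a_n\Theta[\sigma^2]+\Theta[\sigma;B_n]\,\Theta[\sigma].$$
Separating the pairs of points in which one is an ancestor of the other from the remaining pairs, (C) also gives
$$\Theta[Y_n^2]\le2\,\Theta[Y_n]\,\Theta[\sigma]+a_n\Theta[\sigma Y_n]=O(a_n^2).$$
So $Y_n/a_n$ is bounded in $L^2(\Theta)$ and tends to $0$ pointwise, hence weakly. Since $\sigma\in L^2(\Theta)$, this contradicts $\Theta[\sigma Y_n/a_n]\ge\Theta[\sigma^2]>0$.

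*Step 4: conclusion.* The measure $N^\psi$ is now defined. It satisfies (R) and (C) and has the same function $\Phi$. By Step 2, it has the same $\mathcal L$ as $\Theta$ for every $\lambda$. Restricting to $n$ marks shows that
$$\Theta[e^{-\lambda\sigma}F]=N^\psi[e^{-\lambda\sigma}F]$$
for every $\lambda>0$ and every polynomial $F$ in $n\ge1$ points. By the monotone class theorem, the finite measures $\sigma e^{-\sigma}\Theta$ and $\sigma e^{-\sigma}N^\psi$ coincide. ∎

**Proof of the "only if" part of Theorem 3.** Since $\gamma$ is finite on bounded sets, there is a weight $w$ with $\int w^{-1}d\gamma<\infty$. Put $W=\prod_bw(\Delta(\xi_b))$. This function is multiplicative, and it is finite $\Theta$-a.e. by (12). So $\Theta^*=W^{-1}\cdot\Theta$ satisfies the standing assumptions of this section. We mark the objects attached to it with a star.

By (12),
$$(\kappa-\kappa^*)((0,1])\le\Theta(\sigma\le1,\ \exists b:\Delta(\xi_b)>1)<\infty.$$
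Hence $\kappa^*_\varepsilon/\kappa_\varepsilon\to1$, and $\Delta^*=\Delta$ almost everywhere. By definition, $V_0^*\le w(\Delta)^{-1}V_0$. So (9) gives $V_3^*\le Cw(\Delta)^{-1}V_3$, and $\gamma^*\le Cw^{-1}\gamma$ is finite.

By Lemma 9, for large $c$ the measure $e^{-c\sigma}\Theta^*$ integrates $\sigma^k$ for every $k\ge1$. By Lemma 10, it equals $N^\psi$ for some $\psi$. Finally, $N^\psi(\sigma>\varepsilon)/\kappa_\varepsilon\to1$, so $\Delta(\xi_b)$ is the size $\Delta_b$ defined in (1). Thus $\Theta=e^{c\sigma}W\cdot N^\psi$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Assume (a). Proposition 5 and Theorem 3 give
$$\int\kappa(dm)P_m=e^{c\sigma}W\cdot N^\psi,$$
with $\kappa$ Radon. Since $1\le W<\infty$, the measures $\kappa$ and $\kappa^\psi$ are equivalent. Uniqueness of disintegration gives (b).

Assume (b). By (L4) and the root-invariance of $W$, the law $P_m$ satisfies (R) for $\kappa^\psi$-a.e. $m$. This set is dense by Lemma 6. Property (R) says that the distance matrices of $(\rho,y_1,\dots,y_n)$ and $(y_0,y_1,\dots,y_n)$ have the same law, where the $y_i$ are independent samples from $\mu/\sigma$. By continuity, it holds for all $m$. ∎

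**Proof of Corollary 2.** (i) By Theorem 1 and (L3), we have $\pi=0$ and $W=1$. For $\psi(u)=\alpha u+\beta u^2$, the height process under $N^{(m)}$ is $\sqrt{2/\beta}$ times a Brownian excursion of duration $m$. Continuity extends the conclusion to all $m$.

(ii) Take $\kappa$ and $\Theta$ from Proposition 5. By (4) and scaling,
$$\int c_m(du)\,u(m-u)f(u/m)=m^{1+a}\int c_1(du)\,u(1-u)f(u).$$
By (6), the image of $\eta\otimes\eta$ under $(u,v)\mapsto(u+v,\,u/(u+v))$ is therefore a product measure, and $\eta*\eta=Cm^a\eta$ with $0<C<\infty$.

Choose $\lambda$ such that $z=\int_{(0,1]}e^{-\lambda m}\eta(dm)\le C/9$, and put $y_M=\int_{(1,M]}e^{-\lambda m}\eta(dm)$. Then $Cy_M\le(z+y_{M-})^2$, so $y_{M-}\le2z$ implies $y_M\le z$. By right-continuity, $y_M\le z$ for all $M$. Hence $e^{-\lambda m}\eta$ is finite.

Lukacs's theorem [12] says that independent nondegenerate positive variables whose sum and ratio are independent have gamma laws. After multiplying $\Theta$ by an exponential of $\sigma$, we may thus assume that $\eta(dm)=C'm^{b-1}e^{-m}dm$ with $b>0$.

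Lemma 7 forces $b\le1$. Lemma 10 gives $\Theta=N^\psi$ with $\psi=\Phi^{-1}$, and $\psi(u)=O(u^2)$ at infinity forces $b\le1/2$. Therefore
$$\psi(u)=(1+C''u)^{1/(1-b)}-1=\psi_0(u+q)-\psi_0(q),$$
where $\psi_0$ is stable and $q=1/C''$. By [1, Lemma 6.2], $N^\psi=e^{-\psi_0(q)\sigma}N^{\psi_0}$, so the conditioned trees are stable trees. ∎

## 6. Proof of Theorem 4

*Step 1: densities.* By Fourier inversion, $X_t$ has a jointly continuous density $p_t(x)$, bounded for $t$ away from $0$. Since $X$ has unbounded variation, $X_t$ has full support [14, Theorem 24.10]. So $\{p_{t/2}>0\}$ is open and dense, and $p_t=p_{t/2}*p_{t/2}$ is everywhere positive.

As $\psi(\theta)=O(1+\theta^2)$, Chernoff's bound gives $\mathbf P(X_t\le-x)\le Ce^{-cx^2}$ for $x\ge0$ and bounded $t$. Hence, locally uniformly in $t>0$,
$$p_t(-x)\le2\|p_{t/2}\|_\infty\,\mathbf P(X_{t/2}\le-x/2)\le Ce^{-cx^2}.$$

Let $W_t=\prod_{s\le t}w(\Delta X_s)$ and $\varpi=(w-1)\pi$, and let $\tau_x$ be the hitting time of $-x$. For bounded $w$, weighting by $W_t$ amounts to adding an independent compound Poisson process with Lévy measure $\varpi$, and multiplying by $e^{t\varpi((1,\infty))}$. Kendall's identity [3, Corollary VII.3] says that the density of the hitting time of $-x$ is $x/t$ times the transition density at $-x$. Applied to the modified process, it gives $\mathbf E[W_{\tau_x};\tau_x\in dt]=q_x(t)\,dt$, where
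$$q_x(t)=\frac xt\sum_{n\ge0}\frac{t^n}{n!}\int p_t(-x-r_1-\dots-r_n)\,\varpi(dr_1)\cdots\varpi(dr_n).$$
Monotone convergence extends this to all $w$.

Since $(x+\sum r_i)^2\ge x^2+\sum r_i^2$, the hypothesis on $w$ shows that, for $x>0$, the function $q_x(t)$ is positive and continuous in $t$. It is bounded by $Ce^{-cx^2}$, locally uniformly in $t>0$.

The same expansion and the Gaussian lower-tail bound show that $\mathbf E[W_te^{-c(X_t^+)^2}]$ is bounded on bounded time intervals, for every $c>0$. Let $I$ be the infimum process of $X$. Keeping only the excursions of $X-I$ that start before time $1$, the compensation formula gives
$$\mathbf E[-I_1]\int_0^MN[W_te^{-cX_t^2};\sigma>t]\,dt\le\int_0^{M+1}\mathbf E[W_se^{-c(X_s^+)^2}]\,ds<\infty.$$
So there is a countable dense set $\mathcal D$ of times $t$ such that $N[W_te^{-cX_t^2};\sigma>t]<\infty$ for all $c>0$.

*Step 2: proof of (i).* By the Markov property under $N$ and dominated convergence, the mass distribution of $W\cdot N$ has a positive continuous density $k$, given by
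$$k(m)=N[W_t\,q_{X_t}(m-t);\sigma>t]\qquad(t\in\mathcal D,\ t<m).$$
For a.e. $m$, all such $t$, and all functions $G$ of $(H_s)_{s\le t}$,
$$Q_m[G]=k(m)^{-1}N[G\,W_t\,q_{X_t}(m-t);\sigma>t].\tag{15}$$
The right side is continuous in $m>t$ in total variation.

The function $W$ is unchanged by re-rooting and by time reversal. By (L1) and (L4), there is a set $S$ of full Lebesgue measure on which (15) holds and $Q_m$ is invariant under time reversal and under every map $H\mapsto H^{[s]}$.

Let $m_n\in S$ tend to $m>0$, and choose $t\in\mathcal D\cap(m/2,m)$. By (15), the restrictions of $H$ to $[0,t]$ are tight under $Q_{m_n}$. By time reversal, so are the restrictions to $[m_n-t,m_n]$. Hence $(Q_{m_n})$ is tight. Any limit is carried by paths vanishing after time $m$ and satisfies (15), so the limit is unique.

This gives a continuous extension of $Q_m$ to all $m>0$, which is unique because $S$ is dense. The path $H^{[s]}$ is jointly continuous in $H$, $m$ and $s$, so re-rooting invariance passes to the limit.

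*Step 3: proof of (ii).* Since $N$ is carried by $\mathbb T$, almost every time $s\in(0,\sigma)$ has the following property: $H$ takes values smaller than $H_s$ arbitrarily near $s$, on both sides. By (15), the same holds under every $Q_m$. Such a time codes a leaf, and no other time codes that leaf. So the law $P_m$ of the coded tree is carried by $\mathbb T$. It is weakly continuous in $m$ and satisfies (R).

For fixed $F,G$, identity (C) for $W\cdot N$ gives (M) for a.e. $m$. Take $F=\sigma F_0$ and $G=e^{-|x|}G_0$, with $F_0,G_0$ bounded and continuous. Both sides of (M) then have the form
$$Q_m\Big[\int_0^mds\int_0^{H_s}dh\,e^{-h}\,\varphi(T_x,T^x,x)\Big],$$
where $x$ is the ancestor of $s$ at height $h$, and $\varphi$ is bounded and continuous.

Unless $h$ is one of the countably many values of local minima of $H$, the endpoints of the component of $\{H>h\}$ containing $s$ depend continuously on $H$. So does $(T_x,T^x,x)$. Both sides of (M) are therefore continuous in $m$. These test functions determine the measures, so (M) holds for every $m$.

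*Step 4: proof of (iii).* By (4), identity (C) for $W\cdot N$, and continuity,
$$c_m(du)=\frac{k(u)k(m-u)}{k(m)}\,du\qquad\text{for every }m.$$
Suppose that $N^{\tilde\psi}=\int\tilde\kappa(dm)P_m$. Then $\tilde\kappa$ satisfies (6). So the nonzero Radon measure $\nu=k^{-1}\tilde\kappa$ satisfies $\nu(f*f')=\nu(f)\nu(f')$ for ordinary convolution. In particular,
$$\nu(f)\,\nu(dv)=\Big(\int f(m-v)\,\nu(dm)\Big)dv.$$
Thus $\nu$ has a continuous density. This density is multiplicative, hence exponential. It follows that $N[We^{-\lambda\sigma};\sigma>1]<\infty$ for some $\lambda>0$.

On the other hand, $W\ge\sum_{1<s<\sigma}(w(\Delta X_s)-1)$. With $u=\psi^{-1}(\lambda)$, the compensation formula gives
$$N[We^{-\lambda\sigma};\sigma>1]\ge N\Big[\int_1^{\sigma\vee1}e^{-\lambda s-uX_s}ds\Big]\int e^{-ur}\,\varpi(dr)=\infty.$$
This is a contradiction. ∎
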